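# Sorting words: a short proof of the Andler–Sahi quasi-isomorphism theorems and the quadratic Duflo isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andler and Sahi announced that the free, commutative and quantized Weil algebras of a quadratic Lie algebra in a supercategory are equivariantly homotopy equivalent, and they deduced the Duflo isomorphism. We give a self-contained proof whose main step is one telescoping sum. Insertion sort writes a word minus its symmetrization as a sum of terms containing a commutator. Commutators do not see constants, and modulo constants the generators of the Weil algebra form a contractible complex. The Chern–Weil theorem is not used; it follows from a second telescoping sum.

## 1. The theorem

### Conventions

Let $\mathcal S$ be a supercategory in the sense of [AS]. We use that it is a $\mathbb Q$-linear abelian symmetric tensor category with unit $I$, and that it has an object $P$ such that $P\otimes P\cong I$ and the symmetry of $P\otimes P$ is $-1$. As is implicit in forming tensor, symmetric and enveloping algebras in [AS], countable direct sums exist, and $\otimes$ preserves these sums and cokernels. An *odd* map $X\to Y$ is a morphism $P\otimes X\to Y$.

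We write morphisms as multilinear formulas. Reordering letters means applying the symmetry, and the odd symbols $d,\iota,\theta,s$ obey the Koszul sign rule. No realization of objects as vector spaces is assumed.

Fix a Lie algebra $\mathfrak g$ in $\mathcal S$ that is *rigid*, meaning that it has a dual $\mathfrak g^*$. Write $\langle x,\mu\rangle$ for evaluation, $\sum e_a\otimes e^a$ for coevaluation, and $x\mu$ for the coadjoint action.

Let $\mathcal L$ be the tensor category of objects of $\mathcal S$ equipped with an odd differential $d$, a $\mathfrak g$-action $L_x$, and odd operators $\iota_x$, such that
$$[d,\iota_x]=L_x,\qquad [L_x,\iota_y]=\iota_{[x,y]},\qquad [\iota_x,\iota_y]=0 .$$
Two morphisms of $\mathcal L$ are *homotopic*, written $f\simeq g$, if $f-g=dh+hd$ for an odd map $h$ that supercommutes with $L_x$ and $\iota_x$. Composition and tensoring with an object preserve this relation. As in [AS], a *quasi-isomorphism* is an algebra morphism that has a homotopy inverse in $\mathcal L$.

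Let $X_{\rm bas}\subset X$ be the joint kernel of the $L_x$ and $\iota_x$, and let $H(X)$ be its cohomology. A homotopy restricts to these subobjects, so homotopic maps agree on $H$.

### The Weil algebras

The *Weil object* is $M=I\oplus P\mathfrak g^*\oplus\mathfrak g^*$. We write its three summands as $c$, $\theta_\mu$ and $\bar\mu$. All operators kill $c$, the $L_x$ act by the coadjoint action, and
$$d\theta_\mu=\bar\mu,\qquad d\bar\mu=0,\qquad \iota_x\theta_\mu=\langle x,\mu\rangle c,\qquad \iota_x\bar\mu=\theta_{x\mu}. \tag{1}$$
The free and commutative Weil algebras are
$$A=T(M)/(c-1),\qquad C=S(M)/(c-1).$$
Let $\pi:A\to C$ be the quotient map.

Let $X\in\mathcal L$ have a distinguished morphism $1:I\to X$. A *connection* on $X$ is an equivariant odd map $\theta:\mathfrak g^*\to X$ with $\iota_x\theta_\mu=\langle x,\mu\rangle 1$. By (1), this is the same as a morphism $M\to X$ sending $c$ to $1$. That morphism extends to an algebra morphism $A\to X$ if $X$ is an associative algebra, and to $C\to X$ if $X$ is commutative. These three maps are the *Chern–Weil morphisms*.

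Call $\mathfrak g$ *quadratic* if a module isomorphism $\mathfrak g^*\cong\mathfrak g$ is given. We then identify the two, so that $\langle\ ,\ \rangle$ is an invariant form on $\mathfrak g$. As is customary, we take this form to be symmetric. Since [AS] does not state that condition, Section 6 removes it.

For quadratic $\mathfrak g$, make $M$ a Lie algebra with $c$ central and
$$[\theta_x,\theta_y]=\langle x,y\rangle c,\qquad [\bar x,\theta_y]=\theta_{[x,y]},\qquad [\bar x,\bar y]=\overline{[x,y]}. \tag{2}$$
This is the semidirect product of $\mathfrak g$ with the Heisenberg algebra $I\oplus P\mathfrak g$. The operators $d$, $L_x=\operatorname{ad}\bar x$ and $\iota_x=\operatorname{ad}\theta_x$ are derivations of it. Hence the quantized Weil algebra
$$E=U(M)/(c-1)$$
is an algebra in $\mathcal L$. Let $\rho:A\to E$ be the quotient map.

**Theorem.** *Let $\mathfrak g$ be a rigid Lie algebra in $\mathcal S$, assumed quadratic in the statements involving $E$.*

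**(a)** *The map $\pi:A\to C$ is a quasi-isomorphism.*

**(b)** *The map $\rho:A\to E$ is a quasi-isomorphism.*

**(c)** *For every associative algebra $B$ in $\mathcal L$, these maps induce algebra isomorphisms*
$$H(C\otimes B)\cong H(A\otimes B)\cong H(E\otimes B).$$

**(d)** *Any two connections on a unital object, an associative algebra or a commutative algebra have homotopic Chern–Weil morphisms.*

**(e)** *There are algebra isomorphisms $H(C)\cong S(\mathfrak g^*)^{\mathfrak g}$ and $H(E)\cong U(\mathfrak g)^{\mathfrak g}$. Consequently, for quadratic $\mathfrak g$,*
$$S(\mathfrak g)^{\mathfrak g}\cong U(\mathfrak g)^{\mathfrak g}\quad\text{as algebras.}$$

These are statements 3.3–3.9 of [AS], where they are announced without proof. There $\mathfrak g,M,A,C,E$ are called $L_0,M_L,A_L,C_L,E_L$.

## 2. Earlier proofs, and what is new

Duflo [Du] proved his isomorphism for all finite-dimensional Lie algebras. Kontsevich derived it from his formality theorem and observed that this proof carries over to rigid tensor categories [Ko, §8.3.5]. In the quadratic case there are proofs by Clifford calculus [AM1], by the Kontsevich integral [BLT], and by the Kashiwara–Vergne equations [AT].

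The simplest earlier approach I know to the whole theorem is the noncommutative Chern–Weil theory of Alekseev and Meinrenken [AM2], which [AS] follows. Its central point is that symmetrization $\sigma:C\to A$ is multiplicative up to equivariant homotopy. This has been established in two ways.

- The preprint version of [AM2] proves a rigidity theorem. It uses a family of deformed contraction operators, the coproduct of the Koszul algebra, and inversion in a convolution algebra.
- A shorter argument first proves Cartan's theorem (d), by joining two connections over the algebra $\mathbb Q[t,dt]$ and integrating. It then applies (d) to the two canonical connections on the auxiliary algebra $C\otimes A$, and maps back to $A$ by $w\otimes a\mapsto\sigma(w)a$. See [Me, Chapters 6–7], and [Kr] for a diagrammatic treatment based on independence of the connection.

**What is new** is Lemma 1 below, which replaces these arguments by an identity for words in an associative algebra. Its statement and proof involve no differential, Lie algebra or connection. With it, the proof of (a) needs no Chern–Weil theorem, auxiliary differential algebra, integration or coproduct. The only homological input is that the two-term complex $\theta_\mu\mapsto\bar\mu$ is contractible. The resulting homotopy is an explicit finite sum on each word.

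The remaining ingredients are standard and are used as in [Ca, AM1, AM2]. They are the Poincaré–Birkhoff–Witt (PBW) theorem and the change to curvature variables. We prove both, in the Appendix and Section 5, so that no step rests on a citation.

## 3. The sorting identity

In this section $c:I\to M$ can be any morphism in a $\mathbb Q$-linear symmetric tensor category with sums and cokernels as above. Let $V$ be its cokernel, and write $x\mapsto\dot x$ for the projection $M\to V$. Define $A$, $C$ and $\pi$ as before.

By definition, a morphism $A\to Y$ is a family of morphisms $M^{\otimes n}\to Y$, for $n\ge0$, satisfying the following condition.

> **Deletion rule.** Substituting $c$ for a letter has the same effect as deleting that letter.

A morphism $C\to Y$ is a symmetric family of this kind.

For a word $w=x_1\cdots x_n$ and a total order $\prec$ on $\{1,\dots,n\}$, let $w^\prec$ be the word with its letters arranged in that order. Put
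$$\sigma(w)=\frac1{n!}\sum_{\prec}w^\prec\in A .$$
This satisfies the deletion rule, because each order on $n-1$ of the indices extends to all $n$ indices in exactly $n$ ways. It therefore defines $\sigma:C\to A$, and $\pi\sigma=1$.

The commutator $xy-yx\in A$ vanishes when either letter is $c$. So there is a morphism
$$\kappa:A\otimes V\otimes V\otimes A\to A,\qquad a\otimes\dot x\otimes\dot y\otimes a'\mapsto a(xy-yx)a'.$$

**Lemma 1.** *There is a morphism $\lambda:A\to A\otimes V\otimes V\otimes A$ such that $1-\sigma\pi=\kappa\lambda$.*

*Proof.* Pass from $w$ to $w^\prec$ by insertion sort: for $j=2,\dots,n$, move $x_j$ leftwards to its place among the already sorted letters $x_1,\dots,x_{j-1}$. This makes one adjacent exchange for each pair $i<j$ with $j\prec i$, namely
$$u_{ij}\,x_ix_j\,v_{ij}\ \longrightarrow\ u_{ij}\,x_jx_i\,v_{ij}.$$
Here
$$u_{ij}=\prod_{k<j,\ k\prec i}x_k,\qquad v_{ij}=\Big(\prod_{k<j,\ k\succ i}x_k\Big)\,x_{j+1}\cdots x_n,$$
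and both products $\prod$ are taken in the order $\prec$. Telescoping gives
$$w-w^\prec=\sum_{i<j,\ j\prec i}u_{ij}\,(x_ix_j-x_jx_i)\,v_{ij}. \tag{3}$$
Define
$$\lambda(w)=\frac1{n!}\sum_\prec\ \sum_{i<j,\ j\prec i}u_{ij}\otimes\dot x_i\otimes\dot x_j\otimes v_{ij}.$$

To check the deletion rule, suppose $x_r=c$. The terms with $r\in\{i,j\}$ vanish, since $\dot c=0$. In every other term, $x_r$ drops out of $u_{ij}$ or $v_{ij}$, leaving the corresponding term for the shorter word and the restricted order. Each restricted order occurs $n$ times. So $\lambda$ is well defined on $A$, and averaging (3) over $\prec$ proves the lemma. ∎

## 4. Proof of (a)–(d)

Take $M$ to be the Weil object. On $V=M/I$ define the odd map
$$s\bar\mu=\theta_\mu,\qquad s\theta_\mu=0 .$$
It commutes with $L_x$. Since $c=0$ in $V$, formulas (1) give
$$ds+sd=1,\qquad s\iota_x=\iota_xs=0 .$$
Thus $1_V\simeq0$, a fact also used in [AM2]. Tensoring and composing, we obtain:

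> $(*)$ A morphism of $\mathcal L$ that factors through an object $X\otimes V\otimes Y$ is homotopic to zero.

**(a)** We have $\pi\sigma=1$. Lemma 1, applied in $\mathcal L$, and $(*)$ give $\sigma\pi\simeq1$. Explicitly, the homotopy is $\kappa\circ(1\otimes s\otimes1\otimes1)\circ\lambda$.

**(b)** The map $q=\rho\sigma:C\to E$ is symmetrization, so it is an isomorphism by PBW (Lemma 2). By (a), $\rho\simeq\rho\sigma\pi=q\pi$. Hence $\sigma q^{-1}$ is a homotopy inverse of $\rho$.

**(c)** The maps $\pi\otimes1_B$ and $\rho\otimes1_B$ are algebra morphisms and homotopy equivalences. They therefore induce algebra isomorphisms on $H$.

**(d)** Let $f,g:M\to X$ be two connections. They agree on $c$, so $f-g$ factors through $V$, and $f\simeq g$.

If $X$ is an associative algebra, their extensions $\hat f,\hat g:A\to X$ satisfy the familiar identity
$$(\hat f-\hat g)(x_1\cdots x_n)=\sum_i \hat f(x_1\cdots x_{i-1})\,(f-g)(x_i)\,\hat g(x_{i+1}\cdots x_n).$$
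So $\hat f-\hat g$ factors through
$$A\to A\otimes V\otimes A,\qquad x_1\cdots x_n\mapsto\sum_i x_1\cdots x_{i-1}\otimes\dot x_i\otimes x_{i+1}\cdots x_n,$$
which obeys the deletion rule because $\dot c=0$. By $(*)$, $\hat f\simeq\hat g$.

If $X$ is commutative, the two Chern–Weil morphisms $C\to X$ are $\hat f\sigma$ and $\hat g\sigma$, so they are homotopic too. ∎

## 5. Proof of (e)

Introduce the curvature
$$F_\mu=\bar\mu-\gamma_\mu,\qquad \gamma_\mu=\tfrac12\sum\theta_{e^a}\,\theta_{e_a\mu}.$$
Both $\gamma$ and $F$ are $\mathfrak g$-equivariant. Since $\langle x,e_a\mu\rangle=-\langle e_a,x\mu\rangle$, we have
$$\iota_x\gamma_\mu=\tfrac12\sum\big(\langle x,e^a\rangle\,\theta_{e_a\mu}-\theta_{e^a}\langle x,e_a\mu\rangle\big)=\theta_{x\mu}. \tag{4}$$
Hence $\iota_xF_\mu=0$. Put $\Lambda=S(P\mathfrak g^*)$, with $\iota_x$ acting as the derivation $\theta_\mu\mapsto\langle x,\mu\rangle$.

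**The algebra $C$.** It is the free commutative algebra on the $\theta_\mu$ and $\bar\mu$, and hence also on the $\theta_\mu$ and $F_\mu$. Thus $C=S(\mathfrak g^*)\otimes\Lambda$, with the first factor generated by $F$.

**The algebra $E$.** Let $\mathrm{Cl}=U(I\oplus P\mathfrak g)/(c-1)$ be the Clifford algebra. On it $\iota_y=\operatorname{ad}\theta_y$, so (4) gives
$$[\gamma_x,\theta_y]=-\iota_y\gamma_x=\theta_{[x,y]}. \tag{5}$$
Therefore $\operatorname{ad}\gamma_x=L_x$ on $\mathrm{Cl}$, and in particular $[\gamma_x,\gamma_y]=\gamma_{[x,y]}$.

The algebra $E$ is obtained from $\mathrm{Cl}$ by adjoining generators $\bar x=F_x+\gamma_x$ subject to the last two relations of (2). In terms of $F$, these relations read
$$[F_x,\theta_y]=0,\qquad [F_x,F_y]=F_{[x,y]}.$$
Thus $E=U(\mathfrak g)\otimes\mathrm{Cl}$. By Lemma 2, symmetrization identifies $\Lambda$ with $\mathrm{Cl}$. It commutes with $L_x$ and $\iota_x$, since these are derivations preserving $I\oplus P\mathfrak g$.

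**Basic parts.** Each of $C$ and $E$ now has the form $R\otimes\Lambda$, where $R$ is the subalgebra $S(\mathfrak g^*)$ or $U(\mathfrak g)$, and $\iota_x$ acts only on $\Lambda$. The Euler operator $\sum\theta_{e^a}\iota_{e_a}$ of $\Lambda$ acts on $R\otimes S^k(P\mathfrak g^*)$ as multiplication by $k$. It is therefore invertible on the sum of the terms with $k>0$, and the joint kernel of the $\iota_x$ is $R$. Since $F$ is equivariant,
$$C_{\rm bas}=S(\mathfrak g^*)^{\mathfrak g},\qquad E_{\rm bas}=U(\mathfrak g)^{\mathfrak g}$$
as algebras.

**The differential.** The automorphism of $C$ given by $\theta_\mu\mapsto-\theta_\mu$ and $\bar\mu\mapsto\bar\mu$ anticommutes with $d$. It fixes $F$, so it is the identity on the subcomplex $C_{\rm bas}$. Hence $d=0$ on $C_{\rm bas}$. Since $q:C\to E$ is an isomorphism in $\mathcal L$, also $d=0$ on $E_{\rm bas}$.

This computes $H(C)$ and $H(E)$. Part (c) with $B=I$ now gives the Duflo isomorphism. ∎

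The isomorphism obtained is $H(\rho)H(\sigma)$, the restriction of $q$ to basic parts. For ordinary quadratic Lie algebras it is therefore the map of [AM2].

## 6. Forms that are not symmetric

Suppose the module isomorphism $\mathfrak g^*\cong\mathfrak g$ is arbitrary, and let $b$ be the symmetric part of $\langle\ ,\ \rangle$. The first bracket in (2) must be symmetric in $x,y$, so we define it as $[\theta_x,\theta_y]=b(x,y)c$.

By invariance, $\langle[x,y],z\rangle=\langle x,[y,z]\rangle$. This trilinear form is skew in $x,y$ and in $y,z$, hence cyclic, so it also equals $\langle z,[x,y]\rangle$. Thus $\langle\ ,\ \rangle$ and $b$ agree whenever one argument is a bracket. It follows that the operator $\delta_y=\iota_y-\operatorname{ad}\theta_y$ on $M$, which takes values in the central summand $I$, kills all brackets.

We used symmetry in two places, and both conclusions remain true.

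1. The operator $\iota_y$ is a derivation of $M$. This holds because $\delta_y$ is one, by the properties just noted.
2. In (5) we need $\delta_y\gamma_x=0$. Invariance of coevaluation gives $\sum e^a\otimes[e_a,x]=\sum[x,e^a]\otimes e_a$. So either factor of $\gamma_x$ can be written as $\theta$ of a bracket, and both Leibniz terms of $\delta_y\gamma_x$ vanish.

The rest of the proof is unchanged.

## Appendix. The PBW theorem

The following is well known [DM, §1.3.7]. For completeness we recall the symmetric-group argument of Witt and Lazard; see [La, Appendix A] and [Sc, §5].

**Lemma 2.** *For a Lie algebra $N$ in $\mathcal S$, symmetrization $\mathrm{sym}:S(N)\to U(N)$ is an isomorphism. If $c:I\to N$ is central, it induces an isomorphism $S(N)/(c-1)\to U(N)/(c-1)$.*

*Proof.* On $N^{\otimes n}$, let $t_i$ exchange the factors $i$ and $i+1$, and let $\beta_i$ bracket them. Let $\epsilon$ be the symmetrizer and $m:N^{\otimes n}\to S(N)$ the product. We construct $p_n:N^{\otimes n}\to S(N)$ inductively, with $p_n=m$ for $n\le1$, so that
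$$p_n(1-t_i)=p_{n-1}\beta_i,\qquad p_n\epsilon=m. \tag{6}$$

On the $\mathbb Q$-vector space $\operatorname{Hom}(N^{\otimes n},S(N))$, consider the affine maps $T_if=ft_i+p_{n-1}\beta_i$. They satisfy the Coxeter relations.

- Antisymmetry gives $T_i^2=1$.
- For $|i-j|>1$, the relation $T_iT_j=T_jT_i$ says $p_{n-1}\beta_j(1-t_i)=p_{n-1}\beta_i(1-t_j)$. By induction, both sides are $p_{n-2}$ applied after bracketing both pairs.
- If $x,y,z$ occupy positions $i,i+1,i+2$, then by induction the two sides of the braid relation differ by
$$p_{n-2}\big(\cdots([[x,y],z]+[[y,z],x]+[[z,x],y])\cdots\big)=0 .$$

So the symmetric group acts affinely, and the average $f$ of an orbit is a fixed point. Then $p_n=f(1-\epsilon)+m$ satisfies (6).

By (6), the $p_n$ define a left inverse $U(N)\to S(N)$ of $\mathrm{sym}$. Also $\mathrm{sym}$ is an epimorphism, by induction on length, since in $U(N)$ a word differs from its symmetrization by shorter words. Hence it is an isomorphism. Finally, it commutes with multiplication by a central $c$, so it identifies the two cokernels of multiplication by $c-1$. ∎
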